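\documentclass[12pt]{article}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage[a4paper,margin=2.7cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,dsfont}
\usepackage{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\X}{\mathbb{X}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\uno}{\mathds{1}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\h}{\mathrm{h}}
\newcommand{\Lip}{\mathrm{Lip}}
\newcommand{\bs}{\mathrm{bs}}
\newcommand{\DM}{\mathcal{DM}^{\infty}}
\newcommand{\rcd}{\mathsf{RCD}(K,\infty)}
\newcommand{\weakto}{\rightharpoonup}
\newcommand{\wstar}{\stackrel{*}{\rightharpoonup}}
\newcommand{\tr}[1]{\langle X,\nu_E\rangle^{#1}_{\partial E}}
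\newcommand{\tE}{\widetilde{\uno_E}}
\newcommand{\hE}{\widehat{\uno_E}}
\newcommand{\lev}[1]{\widetilde{E^{#1}}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\dive}{div}
\DeclareMathOperator{\supp}{supp}

\title{On normal traces and Gauss--Green formulas\\ in $\rcd$ spaces: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}\noindent
We give a short proof of the Gauss--Green formulas of Buffa, Comi and Miranda for essentially bounded divergence--measure fields $X$ and sets of finite perimeter $E$ in $\rcd$ spaces. We first show that the heat flow of $\uno_E$ converges weakly$^*$ to $1/2$ with respect to the perimeter measure. Then we read off the formulas from two linear identities for the measure $\dive(\uno_EX)$. The argument does not use local compactness. It also shows that the normal traces do not depend on the choice of a sequence of times, and that they obey the sharp $L^\infty$ bounds.
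\end{abstract}

{\renewcommand{\thefootnote}{}
\footnotetext{2020 \emph{Mathematics subject classification.} Primary 26B20. Secondary 26B30, 30L99, 53C23.}
\footnotetext{\emph{Key words and phrases.} Gauss--Green formula, divergence--measure fields, sets of finite perimeter, normal traces, heat flow.}}

\tableofcontents

\section{Introduction}

In this note we give a short proof, and a stronger form, of the Gauss--Green theorem obtained by Buffa, Comi and Miranda \cite{BCM} in $\rcd$ metric measure spaces $(\X,d,\mu)$.

A bounded vector field whose divergence is a measure may jump across the boundary of a set. A divergence theorem for such fields therefore consists of two formulas, with an interior and an exterior normal trace. In $\R^n$ the theory goes back to Anzellotti \cite{Anz} and to Chen and Frid \cite{CF}. Sets of finite perimeter were treated by Chen, Torres and Ziemer \cite{CTZ} and by Comi and Payne \cite{CP}. The latter authors, following Vol'pert \cite{V}, combine a Leibniz rule with the identity $\uno_E^2=\uno_E$. Comi and Magnani \cite{CM} carried this method to stratified groups.

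In \cite{BCM} the space is a locally compact $\rcd$ space, and the heat flow $\h_t$ takes the place of convolution. Given a field $X\in\DM(\X)$ and a set of finite perimeter $E$, one selects a sequence $t_j\to0$ along which $\h_{t_j}\uno_E$ has weak$^*$ limits $\tE$ in $L^\infty(\|\dive(X)\|)$ and $\hE$ in $L^\infty(\|D\uno_E\|)$, and along which
\begin{align*}
2\,\dd(\h_{t_j}\uno_E)(\uno_EX)\,\mu&\weakto\tr{-}\|D\uno_E\|,\\
2\,\dd(\h_{t_j}\uno_E)(\uno_{E^c}X)\,\mu&\weakto\tr{+}\|D\uno_E\|.
\end{align*}
These limits define the interior and exterior normal traces. The main result \cite[Theorems 6.7, 6.10 and 6.11]{BCM} consists of the formulas
\begin{equation}\label{eq:BCM}
\begin{split}
\dive(X)\big(\{\tE=1\}\big)&=-\int_{\partial E}\frac{\tr{-}}{2(1-\hE)}\,\dd\|D\uno_E\|,\\
\dive(X)\big(\{\tE>0\}\big)&=-\int_{\partial E}\frac{\tr{+}}{2\,\hE}\,\dd\|D\uno_E\|
\end{split}
\end{equation}
for bounded $E$, together with the corresponding Leibniz rules and integration by parts formulas for general $E$. The proof iterates a Leibniz rule obtained from Prohorov's theorem, compares $\tE$ with $\hE$, and establishes the summability of $1/\hE$ and $1/(1-\hE)$ against the trace measures by a decomposition into level sets. The identity $\hE=1/2$, which removes the denominators, is an additional hypothesis in \cite[Section 6.5]{BCM}. In finite dimension, Bru\`e, Pasqualetto and Semola \cite[Theorem 5.2]{BPS} obtained the formulas without denominators and with sharp bounds, by combining \cite{BCM} with the regularity theory of sets of finite perimeter in $\mathsf{RCD}(K,N)$ spaces.

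Our proof rests on two observations. The first is that $\hE=1/2$ in every $\rcd$ space, and that this takes only a few lines to prove (Proposition \ref{prop:half}). The second is that one should work with a single weak$^*$ limit $a$, taken with respect to $\|\dive(X)\|+\|D\uno_E\|$, and treat the measure $\sigma=\dive(\uno_EX)$ as the unknown. The definitions of the two traces then become
\[
(1-a)\,\sigma=\tfrac12\tr{-}\|D\uno_E\|,\qquad a\,\big(\sigma-\dive(X)\big)=\tfrac12\tr{+}\|D\uno_E\|.
\]
Split these identities into their absolutely continuous and singular parts with respect to the perimeter. On the first part $a=1/2$, so the traces are the densities of $\sigma$ and of $\sigma-\dive(X)$. On the second part the right-hand sides vanish, so $\sigma=a\dive(X)$ and $a\in\{0,1\}$. This is the whole theorem. No compactness theorem for measures, comparison of limits or summability estimate is needed. Since $\sigma$ is defined without reference to $(t_j)$, we also see that all the limits exist as $t\to0$; in \cite{BCM} the dependence on the sequence is removed only when $\|\dive(X)\|\ll\mu$.

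Several ideas are borrowed. The use of $\uno_E^2=\uno_E$ is that of \cite{V,CP,CM,BCM}. The proof of Proposition \ref{prop:half} adapts the argument of Ambrosio and Figalli in Wiener spaces \cite[Proposition 4.3]{AF}; the case of a constant test function is \cite[Theorem 6.17]{BCM}. That the limit $1/2$ leads to unique traces and to sharp bounds was found in stratified groups by Comi and Magnani \cite{CM}, whose work is the closest to ours after \cite{BCM}. Their treatment also uses the reduced boundary and the absolute continuity of the divergence with respect to a Hausdorff measure, neither of which appears here.

In Section \ref{sec:prel} we list the standard facts on $BV$ functions and on the heat flow which we use. Section \ref{sec:leibniz} contains a Leibniz rule valid in any metric measure space, and we note there that it also yields the formula of \cite{BCM} on regular domains. In Section \ref{sec:GG} we prove the main results, Theorems \ref{thm:main} and \ref{thm:GG}. No result of \cite{BCM} enters the proofs.

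\section{Preliminaries}\label{sec:prel}

Let $(\X,d)$ be a complete separable metric space and let $\mu$ be a non--negative Borel measure, finite on bounded sets. We write $\Lip_b(\X)$ for the bounded Lipschitz functions, $\Lip_\bs(\X)$ for those with bounded support, and $C_b^+(\X)$ for the non--negative bounded continuous functions. Weak convergence of finite measures, denoted by $\weakto$, is tested against $C_b(\X)$. The total variation of a signed measure $\rho$ is $\|\rho\|$. Integrals are over $\X$ unless a domain is indicated.

Let $\lambda$ be a finite non--negative Borel measure. Then $L^1(\lambda)$ is separable and $\Lip_\bs(\X)$ is dense in it. In particular, bounded sequences in $L^\infty(\lambda)$ have weakly$^*$ convergent subsequences. By the Radon--Nikod\'ym theorem, $u_j\wstar a$ in $L^\infty(\lambda)$ implies $u_j\wstar a$ in $L^\infty(\|\rho\|)$ for every finite signed measure $\rho\ll\lambda$.

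\subsection{Divergence--measure fields}

For $u\in\Lip_b(\X)$, let $|Du|\in L^\infty(\mu)$ be the minimal $2$--weak upper gradient \cite{AGS1}. It is bounded by the local Lipschitz constant of $u$, it vanishes $\mu$--a.e.\ on each level set of $u$, and it satisfies $|D(uv)|\le|u||Dv|+|v||Du|$.

Let $L^\infty(T\X)$ be the module of essentially bounded vector fields \cite{G}. We only need to know that each $X\in L^\infty(T\X)$ has a pointwise norm $|X|\in L^\infty(\mu)$ and defines a linear map $u\mapsto\dd u(X)$ on $\Lip_b(\X)$ such that\footnote{In \cite{BCM} this module is built on $1$--weak upper gradients. Every $\infty$--test plan is a $2$--test plan, so the minimal $1$--weak upper gradient is at most $|Du|$, and the inequality holds with either convention.}
\[
\dd(uv)(X)=u\,\dd v(X)+v\,\dd u(X),\qquad|\dd u(X)|\le|X||Du|\qquad\mu\text{--a.e.}
\]
For $f\in L^\infty(\mu)$ one has $\dd u(fX)=f\,\dd u(X)$ and $|fX|=|f||X|$.

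\begin{definition}
A field $X\in L^\infty(T\X)$ belongs to $\DM(\X)$ if there is a finite signed Borel measure $\dive(X)$, necessarily unique, such that
\begin{equation}\label{eq:div}
\int\varphi\,\dd\dive(X)=-\int\dd\varphi(X)\,\dd\mu\qquad\text{for all }\varphi\in\Lip_\bs(\X).
\end{equation}
\end{definition}

Suppose that $\uno_EX\in\DM(\X)$, that $\varphi\in\Lip_b(\X)$ and that $\supp(\uno_E\varphi)$ is bounded. Then
\begin{equation}\label{eq:cutoff}
\int\varphi\,\dd\dive(\uno_EX)=-\int_E\dd\varphi(X)\,\dd\mu.
\end{equation}
Indeed, test with $\eta_R\varphi$, where $\eta_R\in\Lip_\bs(\X)$, $0\le\eta_R\le1$ and $\eta_R=1$ on $B_R(x_0)$. For large $R$ we have $\eta_R\varphi=\varphi$, and hence $\dd(\eta_R\varphi)(X)=\dd\varphi(X)$, $\mu$--a.e.\ on $E$. Now let $R\to\infty$ and use dominated convergence.

\subsection{Functions of bounded variation}

We use the space $BV(\X)\subset L^1(\mu)$ and the total variation measure $\|Df\|$ defined by relaxation from locally Lipschitz functions \cite{M,AD}. These are the same objects as in \cite{BCM}. Let $\mathcal B$ be the class of all $f\in L^\infty(\mu)$ such that $f-c\in BV(\X)$ for some constant $c$, and set $\|Df\|:=\|D(f-c)\|$. This finite measure is concentrated on $\supp(\mu)$.

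We say that a measurable set $E$ has \emph{finite perimeter} if $\uno_E\in BV(\X)$ or $\uno_{E^c}\in BV(\X)$. In this case $\uno_E,\uno_{E^c}\in\mathcal B$, and $\|D\uno_E\|=\|D\uno_{E^c}\|$ is concentrated on $\partial E$.

We use the relaxation through the following two standard properties of $f\in\mathcal B$.
\begin{itemize}
\item[(B1)] There are $f_k\in\Lip_b(\X)$, with values between the essential infimum and the essential supremum of $f$, such that $\|f_k-f\|_{L^1(\mu)}\to0$ and
\[
\limsup_{k\to\infty}\int\varphi|Df_k|\,\dd\mu\le\int\varphi\,\dd\|Df\|\qquad\text{for all }\varphi\in C_b^+(\X).
\]
\item[(B2)] If $g_k\in\Lip_b(\X)$ and $\|g_k-f\|_{L^1(\mu)}\to0$, then
\[
\int\varphi\,\dd\|Df\|\le\liminf_{k\to\infty}\int\varphi|Dg_k|\,\dd\mu\qquad\text{for all }\varphi\in C_b^+(\X).
\]
\end{itemize}
For (B1) one truncates an optimal Lipschitz sequence, whose local Lipschitz constants converge weakly to $\|Df\|$; see \cite[Proposition 4.5.6]{D} or \cite[Section 1]{BG}. Property (B2) is the lower semicontinuity of the total variation on the open sets $\{\varphi>s\}$, integrated in $s$. It is stated with $|Dg_k|$ because $\|Dg\|\le|Dg|\mu$ for Lipschitz $g$, by the density in energy of Lipschitz functions \cite{AGS1}.

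\subsection{The heat flow in $\rcd$ spaces}

An $\rcd$ space is one in which $W^{1,2}(\X)$ is a Hilbert space and the relative entropy is $K$--geodesically convex in the Wasserstein space. Its heat flow $\h_t$, $t>0$, has the following properties. For (H1) and (H2) see \cite[Section 6]{AGS2} and \cite[Section 7]{AGMR}; (H3) is Savar\'e's form of the Bakry--\'Emery estimate \cite{S}.
\begin{itemize}
\item[(H1)] For $x\in\supp(\mu)$ one has $\h_tg(x)=\int g\,\dd p_{t,x}$, where the $p_{t,x}\ll\mu$ are probability measures and $p_{t,x}\weakto\delta_x$ as $t\to0$. If $g\in L^\infty(\mu)$, then $\h_tg$ is Lipschitz on $\supp(\mu)$.
\item[(H2)] If $f\in L^1(\mu)$ and $g\in L^\infty(\mu)$, then $\int g\,\h_tf\,\dd\mu=\int f\,\h_tg\,\dd\mu$, and $\h_tf\to f$ in $L^1(\mu)$ as $t\to0$. Moreover, $\h_t$ maps $L^2(\mu)$ continuously into $W^{1,2}(\X)$.
\item[(H3)] If $f\in W^{1,2}(\X)$, then $|D\h_tf|\le e^{-Kt}\h_t|Df|$ $\mu$--a.e.
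\end{itemize}
For $g\in L^\infty(\mu)$ we extend $\h_tg$ to a Lipschitz function on $\X$ with the same upper and lower bounds. The choice of extension is irrelevant, because total variations and, by \eqref{eq:div}, divergences are concentrated on $\supp(\mu)$.

\section{A Leibniz rule}\label{sec:leibniz}

No curvature assumption is made in this section. We pass to the limit in the product rule, as in \cite{CF}, and we find the limit by the duality between $L^1$ and $L^\infty$, as is done for regular domains in \cite[Theorem 4.13]{BCM}, after \cite{MMS}.

\begin{lemma}\label{lem:leibniz}
Let $X\in\DM(\X)$, $f\in\mathcal B$ and $C\ge0$. Let $u_j\in\Lip_b(\X)$ satisfy $\|u_j-f\|_{L^1(\mu)}\to0$, $u_j\wstar a$ in $L^\infty(\|\dive(X)\|)$, and
\begin{equation}\label{eq:hyp}
\limsup_{j\to\infty}\int\varphi\,|\dd u_j(X)|\,\dd\mu\le C\int\varphi\,\dd\|Df\|\qquad\text{for all }\varphi\in C_b^+(\X).
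\end{equation}
Then $fX\in\DM(\X)$, and there is a Borel function $g$ with $|g|\le C$ such that
\[
\dive(fX)=a\dive(X)+g\|Df\|\qquad\text{and}\qquad\dd u_j(X)\,\mu\weakto g\|Df\|.
\]
\end{lemma}

\begin{proof}
Let $\varphi\in\Lip_\bs(\X)$. Testing \eqref{eq:div} with $\varphi u_j$ and letting $j\to\infty$, we get
\[
L(\varphi):=\lim_{j\to\infty}\int\varphi\,\dd u_j(X)\,\dd\mu=-\int\dd\varphi(fX)\,\dd\mu-\int\varphi a\,\dd\dive(X).
\]
By \eqref{eq:hyp}, $|L(\varphi)|\le C\int|\varphi|\,\dd\|Df\|$. Hence $L(\varphi)=\int\varphi g\,\dd\|Df\|$ for some $g$ with $|g|\le C$, which is the formula for $\dive(fX)$. If now $\psi\in C_b(\X)$, then \eqref{eq:hyp} applied to $|\psi-\varphi|$ gives
\[
\limsup_{j\to\infty}\left|\int\psi\,\dd u_j(X)\,\dd\mu-\int\psi g\,\dd\|Df\|\right|\le2C\int|\psi-\varphi|\,\dd\|Df\|,
\]
and we can choose $\varphi\in\Lip_\bs(\X)$ so that the right-hand side is arbitrarily small.
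\end{proof}

\begin{remark}[Regular domains]
Although we shall not need this, the lemma contains \cite[Theorem 4.13]{BCM}. Let $\Omega$ be an open set with $\uno_\Omega\in BV(\X)$, let $A_\eps:=\{0<\mathrm{dist}(\cdot,\Omega^c)<\eps\}$, and assume that $\limsup_{\eps\to0}\mu(A_\eps)/\eps=\|D\uno_\Omega\|(\X)$. The functions $u_\eps:=\min\{1,\mathrm{dist}(\cdot,\Omega^c)/\eps\}$ increase to $\uno_\Omega$ everywhere, and $|Du_\eps|\le\uno_{A_\eps}/\eps$. Thus
\[
\limsup_{\eps\to0}\int\varphi|Du_\eps|\,\dd\mu\le\int\varphi\,\dd\|D\uno_\Omega\|
\]
for constant $\varphi\ge0$, and then for every $\varphi\in C_b^+(\X)$, by (B2) applied to $\sup\varphi-\varphi$. Lemma \ref{lem:leibniz} gives $\dive(\uno_\Omega X)=\uno_\Omega\dive(X)+g\|D\uno_\Omega\|$ with $|g|\le\||X|\|_{L^\infty(\Omega)}$. By \eqref{eq:cutoff}, this is the integration by parts formula on $\Omega$, with interior normal trace $g$.
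\end{remark}

\section{Gauss--Green formulas in $\rcd$ spaces}\label{sec:GG}

From now on $(\X,d,\mu)$ is an $\rcd$ space. It need not be locally compact, and $\mu$ need not have full support.

\subsection{The heat flow of a characteristic function}

The next lemma is the only place where (H3) is used. Inequality \eqref{eq:BEBV} in its proof is the known Bakry--\'Emery estimate in $BV$ (see \cite{GH}, \cite[Lemma 5.1]{BCM} and \cite[Proposition 3.1]{BG}), and we include its short derivation.

\begin{lemma}\label{lem:BE}
Let $f\in\mathcal B$, let $F\subset\X$ be measurable and let $\varphi\in C_b^+(\X)$. Then
\[
\int_F\varphi|D\h_tf|\,\dd\mu\le\int\varphi\,\h_t\uno_F\,\dd\|Df\|+o(1)\qquad\text{as }t\to0.
\]
\end{lemma}

\begin{proof}
Subtracting a constant, we may assume that $f\in BV(\X)$. Take $f_k$ as in (B1). For large $k$, both $f_k$ and $|Df_k|$ are bounded and summable, so $f_k\in W^{1,2}(\X)$. Also $f_k\to f$ in $L^2(\mu)$, so $|D\h_tf_k|\to|D\h_tf|$ in $L^2(\mu)$ by (H2). Put $\psi:=\varphi\uno_F$ and note that $\h_t\psi\in C_b^+(\X)$. Using Fatou's lemma, (H3), (H2) and (B1), in this order, we get
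\begin{equation}\label{eq:BEBV}
\int\psi|D\h_tf|\,\dd\mu\le e^{-Kt}\limsup_{k\to\infty}\int(\h_t\psi)|Df_k|\,\dd\mu\le e^{-Kt}\int\h_t\psi\,\dd\|Df\|.
\end{equation}
By (H1), for every $x\in\supp(\mu)$,
\[
|\h_t\psi(x)-\varphi(x)\h_t\uno_F(x)|\le\int|\varphi(y)-\varphi(x)|\,\dd p_{t,x}(y)\to0\qquad\text{as }t\to0.
\]
The claim follows by dominated convergence.
\end{proof}

We can now run the argument of Ambrosio and Figalli \cite{AF}. In place of a product rule for the total variation, it is enough to use the one for Lipschitz functions.

\begin{proposition}\label{prop:half}
Let $E$ have finite perimeter. Then $\h_t\uno_E\wstar1/2$ in $L^\infty(\|D\uno_E\|)$ as $t\to0$. Moreover, for $F=E$ and for $F=E^c$,
\begin{equation}\label{eq:half}
\limsup_{t\to0}\int_F\varphi|D\h_t\uno_E|\,\dd\mu\le\frac12\int\varphi\,\dd\|D\uno_E\|\qquad\text{for all }\varphi\in C_b^+(\X).
\end{equation}
\end{proposition}

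\begin{proof}
Write $u_t:=\h_t\uno_E$ and $P:=\|D\uno_E\|$. Fix $\varphi\in C_b^+(\X)$ and take $f_k$ as in (B1) for $f=\uno_E$. We have $|D(u_tf_k)|\le u_t|Df_k|+f_k|Du_t|$, and $|Du_t|$ is bounded for each $t$. So (B1) and Lemma \ref{lem:BE} give
\[
\limsup_{k\to\infty}\int\varphi|D(u_tf_k)|\,\dd\mu\le\int\varphi u_t\,\dd P+\int_E\varphi|Du_t|\,\dd\mu\le2\int\varphi u_t\,\dd P+o(1).
\]
Since $|u_tf_k-\uno_E|\le|u_t-\uno_E|+|f_k-\uno_E|$, we may apply (B2) to $u_tf_{k(t)}$, with $k(t)\to\infty$ fast enough as $t\to0$. This yields
\[
\int\varphi\,\dd P\le2\liminf_{t\to0}\int\varphi u_t\,\dd P.
\]
The same inequality holds for $E^c$, that is, with $1-u_t$ in place of $u_t$. Therefore $\int\varphi u_t\,\dd P\to\frac12\int\varphi\,\dd P$. As $0\le u_t\le1$ and $C_b(\X)$ is dense in $L^1(P)$, we have $u_t\wstar1/2$. Now \eqref{eq:half} follows from Lemma \ref{lem:BE}.
\end{proof}

\subsection{Normal traces and the Leibniz rule for $\uno_EX$}

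\begin{theorem}\label{thm:main}
Let $X\in\DM(\X)$ and let $E$ have finite perimeter. Then $\uno_EX\in\DM(\X)$, and there are a Borel function $\tE:\X\to\{0,\frac12,1\}$ and functions $\tr{\pm}\in L^\infty(\|D\uno_E\|)$ such that, as $t\to0$,
\begin{equation}\label{eq:limits}
\begin{split}
\h_t\uno_E&\wstar\tE\quad\text{in }L^\infty\big(\|\dive(X)\|+\|D\uno_E\|\big),\\
2\,\dd(\h_t\uno_E)(\uno_EX)\,\mu&\weakto\tr{-}\|D\uno_E\|,\\
2\,\dd(\h_t\uno_E)(\uno_{E^c}X)\,\mu&\weakto\tr{+}\|D\uno_E\|.
\end{split}
\end{equation}
Setting $\lev{s}:=\{\tE=s\}$, we have
\begin{equation}\label{eq:main}
\begin{split}
\dive(\uno_EX)&=\uno_{\lev{1}}\dive(X)+\tr{-}\|D\uno_E\|\\
&=\uno_{\lev{1}\cup\lev{1/2}}\dive(X)+\tr{+}\|D\uno_E\|,
\end{split}
\end{equation}
and, $\|D\uno_E\|$--almost everywhere,
\begin{equation}\label{eq:bounds}
\big|\tr{-}\big|\le\||X|\|_{L^\infty(E)},\qquad\big|\tr{+}\big|\le\||X|\|_{L^\infty(E^c)}.
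\end{equation}
\end{theorem}

\begin{proof}
Write $\rho:=\dive(X)$, $P:=\|D\uno_E\|$ and $\lambda:=\|\rho\|+P$. By the Lebesgue decomposition theorem, there is a Borel set $N$ such that $P(N)=0$ and $\lambda\ll P$ on $N^c$. Let $t_j\to0$ be any sequence along which $u_j:=\h_{t_j}\uno_E$ has a weak$^*$ limit $a$ in $L^\infty(\lambda)$. By Proposition \ref{prop:half}, $a=1/2$ holds $P$--a.e., and hence $\lambda$--a.e.\ on $N^c$.

By \eqref{eq:half}, Lemma \ref{lem:leibniz} applies to $X$ and $f=\uno_E$. It shows that $\sigma:=\dive(\uno_EX)$ is a finite measure and that $\sigma\ll\lambda$. Thus the fields $\uno_EX$ and $\uno_{E^c}X$ belong to $\DM(\X)$, and their divergences $\sigma$ and $\rho-\sigma$ are absolutely continuous with respect to $\lambda$. So the lemma applies to these two fields as well, with the same $f$, $u_j$ and $a$. By \eqref{eq:half}, we may take $C=\frac12\||X|\|_{L^\infty(E)}$ for the first and $C=\frac12\||X|\|_{L^\infty(E^c)}$ for the second. Call the resulting densities $\tau^-/2$ and $\tau^+/2$. Then $\tr{\pm}:=\tau^\pm$ and $\tE:=a$ satisfy \eqref{eq:bounds}, and \eqref{eq:limits} holds along $(t_j)$. Since $\uno_E\uno_E=\uno_E$ and $\uno_E\uno_{E^c}=0$, the two Leibniz rules read
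\[
\sigma=a\sigma+\tfrac12\tau^-P,\qquad0=a(\rho-\sigma)+\tfrac12\tau^+P.
\]
Restricting them to $N^c$, where $a=1/2$, and to $N$, where $P$ vanishes, we find
\begin{equation}\label{eq:split}
\sigma=\tau^-P=\rho+\tau^+P\quad\text{on }N^c,\qquad\qquad\sigma=a\sigma=a\rho\quad\text{on }N.
\end{equation}
On $N$ it follows that $a(1-a)\rho=(1-a)\sigma=0$. After changing $a$ on a $\lambda$--null set, we thus have $a\in\{0,1\}$ on $N$ and $a=1/2$ on $N^c$. Adding the two parts of \eqref{eq:split} gives \eqref{eq:main}.

Finally, $\rho$, $\sigma$, $P$ and $N$ do not depend on $(t_j)$. By \eqref{eq:split}, neither do $\tau^\pm\in L^\infty(P)$ and $a\in L^\infty(\lambda)$. Every vanishing sequence of times has a subsequence of the kind considered above, so \eqref{eq:limits} holds as $t\to0$.
\end{proof}

\subsection{Integration by parts}

\begin{theorem}[Gauss--Green and integration by parts formulas]\label{thm:GG}
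Let $X\in\DM(\X)$ and let $E$ have finite perimeter. For every $\varphi\in\Lip_b(\X)$ such that $\supp(\uno_E\varphi)$ is bounded,
\begin{align*}
\int_{\lev{1}}\varphi\,\dd\dive(X)+\int_E\dd\varphi(X)\,\dd\mu&=-\int_{\partial E}\varphi\,\tr{-}\,\dd\|D\uno_E\|,\\
\int_{\lev{1}\cup\lev{1/2}}\varphi\,\dd\dive(X)+\int_E\dd\varphi(X)\,\dd\mu&=-\int_{\partial E}\varphi\,\tr{+}\,\dd\|D\uno_E\|.
\end{align*}
In particular, if $E$ is bounded, then
\begin{align*}
\dive(X)\big(\lev{1}\big)&=-\int_{\partial E}\tr{-}\,\dd\|D\uno_E\|,\\
\dive(X)\big(\lev{1}\cup\lev{1/2}\big)&=-\int_{\partial E}\tr{+}\,\dd\|D\uno_E\|.
\end{align*}
\end{theorem}

\begin{proof}
Insert \eqref{eq:main} into \eqref{eq:cutoff}. For bounded $E$, take $\varphi=1$.
\end{proof}

\begin{remark}[Comparison with \cite{BCM}]
By \eqref{eq:limits}, whichever sequence $(t_j)$ is selected in \cite{BCM}, the traces defined there coincide with ours, and so does $\tE$, up to a $\|\dive(X)\|$--null set. The set $\{0<\tE<1\}$, called $\widetilde{\partial^*E}$ there, is $\lev{1/2}$. By Proposition \ref{prop:half} we have $\hE=1/2$, so the denominators in \eqref{eq:BCM} equal $1$, and the summability of $1/\hE$ and $1/(1-\hE)$ is trivial. Subtracting the two lines of \eqref{eq:main} gives the jump formula
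\begin{equation}\label{eq:jump}
\uno_{\lev{1/2}}\dive(X)=\big(\tr{-}-\tr{+}\big)\|D\uno_E\|.
\end{equation}
We have thus recovered Theorems 6.7, 6.10 and 6.11 of \cite{BCM} in full, and Theorems 6.20--6.22 without their additional hypotheses. The bounds \eqref{eq:bounds} improve those of \cite[Proposition 6.5]{BCM} by a factor $2$, and they are attained by a constant field and a ball in $\R^n$. As in \cite{BCM}, the sets $\lev{s}$ may depend on $X$; unlike the finite--dimensional result of \cite{BPS}, ours does not identify them with sets of density points.
\end{remark}

\subsection{The case of absolutely continuous divergence}

We conclude with the case treated in \cite[Section 6.3]{BCM}.

\begin{corollary}
In the setting of Theorem \ref{thm:main}, assume that $\|\dive(X)\|\ll\mu$. Then $\tr{-}=\tr{+}$, and \eqref{eq:main} and the formulas of Theorem \ref{thm:GG} hold with $E$ in place of both $\lev{1}$ and $\lev{1}\cup\lev{1/2}$.
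\end{corollary}

\begin{proof}
The functions $\h_t\uno_E$ are uniformly bounded, and along some sequence $t_j\to0$ they converge to $\uno_E$ $\mu$--a.e., hence $\|\dive(X)\|$--a.e. Therefore $\tE=\uno_E$ $\|\dive(X)\|$--a.e. In particular $\|\dive(X)\|(\lev{1/2})=0$, and the traces agree by \eqref{eq:jump}.
\end{proof}

\end{document}
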